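\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\vk}{\boldsymbol{\kappa}}
\newcommand{\vr}{\boldsymbol{\varrho}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Physical mechanism of beam--size effects\\ beyond the tree approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In collisions of unstable particles a $t$-channel pole produces a linear
beam--size effect, which is the scattering of one beam on the decay products
of the other. We extend this result to simple Landau singularities with any
number of loops, and show that they describe, with the exact coefficient,
classical cascades of decays and collisions. For stable intermediate particles
with distinct velocities, only four cascades give terms that grow with the
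beam size $a$. Two of them contain a loop and give $\ln a$. Hence the unique
beam--independent cross section recently defined for the pole has no analogue
for these loops. We derive the rule which replaces it for the box diagram and
calculate the coefficient of the logarithm for $\mu^-\mu^+\to e^-e^+ZZ$.
\end{abstract}

\section{Introduction}

Suppose that one or both colliding particles are unstable, but live long
enough to form a beam. Their decay products can then appear as real particles
on internal lines of a diagram, and the standard cross section may be infinite
\cite{Peierls,Ginz}. The best known example is
\begin{equation}
\mu^-\mu^+\to e^-\bar\nu_e W^+ ,
\label{tree}
\end{equation}
where the $\nu_\mu$ propagator has a pole in the physical region. Melnikov and
Serbo \cite{MS} showed that the finite transverse size $a$ of the beams turns
this divergence into a term proportional to $a$. Melnikov, Kotkin and Serbo
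\cite{MKS} found the meaning of this term: the number of events obtained from
colliding wave packets equals the classical number of collisions between one
beam and the decay products of the other.

Later work has refined the treatment of the pole. Dams and Kleiss \cite{DK}
gave a covariant formulation which includes wide beams, and an analytic
prescription was proposed in \cite{Asai}. The most complete analysis is that
of Corral Lorences, Liu, Panico and Wulzer \cite{CLPW}. They separate the
long--distance and short--distance contributions to all orders in the
classical expansion, and so obtain a uniquely defined, beam--independent cross
section for the unstable particle.

These results concern the pole of a single propagator. Loop diagrams have
further singularities in the physical region. For example, Denner, Dittmaier
and Hahn \cite{DDH} found that a box diagram makes the cross section of
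$ZZ\to ZZ$ divergent. How the beam--size regularization extends to higher
orders was recently noted as an open question \cite{BS}.

In this paper we answer that question for simple singularities, which are
defined in section 3. Our results are as follows.
\begin{enumerate}
\item For a singularity with $I$ real lines and $h$ loops, the long--distance
part of the number of events equals the rate of a classical cascade.
Divided by the luminosity, it scales as $a^n$ with $n=I-4h$.
\item In all orders of perturbation theory, only four cascades of stable
particles with distinct velocities have $n\ge0$. We find the dependence on $a$
for each of them.
\item The two loop cascades in this list give $\ln a$. Because of them a
cross section of unstable particles cannot, in general, be defined without an
arbitrary length scale.
\end{enumerate}
A concrete example is the process
\begin{equation}
\mu^-\mu^+\to e^-e^+ZZ ,
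\label{box}
\end{equation}
which has no neutrino pole but has a box made of four real neutrinos.

We build on the classical theory of Landau singularities
\cite{Landau,ELOP,Pham} and on their space--time interpretation by Coleman and
Norton \cite{CN}. It is also known that the type of such a singularity matches
the classical fall--off of the probability for widely separated wave packets
\cite{IS}. What we add is the formula for two beams, with its coefficient and
error, and the consequences 2 and 3.

We put $\hbar=c=1$. The bunch length $l_b$ and the size $a$ satisfy
\begin{equation}
l_b\ll\gamma\tau,\qquad 1/m\ll a\ll\tau ,
\label{cond}
\end{equation}
where $m$, $\tau$ and $\gamma$ are the mass, life time and Lorentz factor of a
beam particle. As in \cite{MKS}, the particles move freely, and the energy and
angular spreads of the beams are neglected. Soft and collinear divergences are
a separate problem and are left aside.

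Section 2 contains a qualitative picture and the list of cascades. In section
3 we calculate the classical number of events, and in section 4 the same
quantity from Feynman diagrams. Section 5 deals with the box, and section 6
with cascades that consist of two parts. Section 7 gives the conclusions.

\section{Qualitative description of the cascades}

A diagram can be singular in the physical region when some of its lines
satisfy the Landau equations
\begin{equation}
D_i\equiv q_i^2-m_i^2=0,\qquad
\sum_{i\in\,{\rm loop}}\pm\,\alpha_iq_i=0,\qquad \alpha_i>0 .
\label{landau}
\end{equation}
All other lines are contracted into vertices. If each line is oriented so that
$q_i^0>0$, it describes a free flight over the interval $2\alpha_iq_i$
\cite{CN}. We call this space--time process a cascade.

Let all distances in a cascade be of order $a$. A decay then has the
probability $\sim a/\tau$, and a collision the probability $\sim\sigma/a^2$.
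The area of the beams is $\sim a^2$. For $V_d$ decays and $V_c$ binary
collisions, the ratio of the number of events $N$ to the luminosity $L$ is
therefore
\begin{equation}
\frac NL\sim a^2\left(\frac a\tau\right)^{V_d}
\left(\frac\sigma{a^2}\right)^{V_c}.
\label{est}
\end{equation}

This estimate agrees with the exponent $n=I-4h$ derived below. To see this,
allow also collisions of more than two particles, and let $V_+$ be the total
number of incoming particles in excess of two per collision. Counting the
incoming lines of all vertices gives $I+2=V_d+2V_c+V_+$. Since
$h=I-V_d-V_c+1$, we have $h=V_c+V_+-1$ and
\begin{equation}
n=I-4h=2+V_d-2V_c-3V_+ .
\label{n}
\end{equation}

Now let all intermediate particles be stable. Only the two initial particles
can decay, so $V_d\le2$. The diagram is connected, so $V_c\ge1$. We exclude
double lines, that is, two lines joining the same pair of vertices, since they
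require two particles with exactly equal velocities.

By eq.~(\ref{n}), the condition $n\ge0$ forces $V_+=0$ and
\[
(V_d,V_c)=(0,1),\ (1,1),\ (2,1)\ \mbox{or}\ (2,2).
\]
The first case is an ordinary collision with no real line. The second and third
have one graph each. In the fourth, the earlier collision must receive one line
from each decay. The later collision receives lines from two of the three
preceding vertices, which gives a box or a triangle attached to a pole.
Up to the interchange of the beams, the complete list is as follows (final
particles are not shown):
\begin{center}
\begin{tabular}{llccc}
\hline
graph & cascade & $I$ & $h$ & term in $N/L$\\
\hline
pole & $1\to A$;\ \ $A+2$ & 1 & 0 & $a$\\
two poles & $1\to A$;\ \ $2\to A'$;\ \ $A+A'$ & 2 & 0 & $a^2$\\
box & $1\to AB$;\ \ $2\to A'B'$;\ \ $A+A'$;\ \ $B+B'$ & 4 & 1 & $\ln a$\\
pole, triangle & $1\to A$;\ \ $2\to A'B'$;\ \ $A+A'\to B$;\ \ $B+B'$
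& 4 & 1 & $\ln a$\\
\hline
\end{tabular}
\end{center}
The vertices are complete amplitudes, so higher orders do not extend this list.

The logarithm of the box has a simple origin. Two products of one decay move
apart linearly with time. Hence their transverse separation $\mathbf y$ has the
distribution $\sim d^2y/(\tau y)$. Both collisions can take place only if the
pairs from the two beams have the same $\mathbf y$. The effective cross section
is then of order $(\sigma^2/\tau^2)\int d^2y/y^2$, and the integral extends
from $1/m$ to $a$.

\section{Direct calculation of the number of cascades}

We work in the center of mass frame of the beams. The luminosity for a
transverse separation $\vr$ of the colliding particles is
\begin{equation}
L(\vr)=v_{12}\int n_1(\mathbf r-\vr,t)\,n_2(\mathbf r,t)\,d^3r\,dt
=L_0F(\vr/a),
\end{equation}
and $L=L(0)$. The profile $F$ is smooth and decreases rapidly together with
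its derivatives. A smooth function $w$ of the final momenta selects the events.

Parametrize each world line as $x=x_0+2\alpha q$. Let $M_v$ be the amplitude of
a vertex and $d\Phi_v$ the invariant phase space of its outgoing particles. The
proper time is $2m\,d\alpha$, so a decay has the probability
$|M_v|^2d\Phi_v\,d\alpha$.

Two particles with impact parameter $\mathbf x_\perp$ collide with the
probability $d\sigma\,\delta^2(\mathbf x_\perp)$, where
$d\sigma=|M_v|^2d\Phi_v/4j$ and $j=\sqrt{(qq')^2-q^2q'^2}$. Moreover,
\begin{equation}
\int d\alpha\,d\alpha'\,\delta^4(x+2\alpha q-2\alpha'q')
=\frac{\delta^2(\mathbf x_\perp)}{4j}.
\label{flux}
\end{equation}
A collision thus contributes $|M_v|^2d\Phi_v$, a factor $d\alpha$ for each
incoming line, and a $\delta$-function which makes the lines meet. Each further
incoming line adds one $d\alpha$ and one $\delta$-function.

Altogether there are $V_c+V_+=h+1$ such $\delta$-functions. Of these, $h$ close
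the loops. We integrate the last one along the two initial world lines with
eq.~(\ref{flux}). It fixes the impact parameter of the initial particles,
\begin{equation}
\vr(\alpha)=2\sum_{i\in\,{\rm path}}\pm\,\alpha_i\vq_{i\perp},
\end{equation}
where the path leads from the vertex of particle 1 to that of particle 2.

The factors $d\Phi_v$ combine into the final phase space $d\Phi$, the
integrals over the loop momenta $l$, and a factor $2\pi\delta(D_i)$ for each
line. With $S=\sum\alpha_iD_i$ we obtain
\begin{equation}
N_{\rm cl}=\int\frac{w\,d\Phi}{4j}\int\frac{d^{4h}l}{(2\pi)^{4h}}
\prod_{i=1}^I\big[2\pi\delta(D_i)\,d\alpha_i\big]\;|\cN|^2\,
\delta^{4h}\!\left(\frac{\partial S}{\partial l}\right)L(\vr(\alpha)).
\label{cl}
\end{equation}
From now on $j$ refers to the initial particles. The quantity $\cN$ is the
product of the vertex amplitudes, summed over the internal states of the lines,
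so that spin correlations are kept.

For a single massless line, eq.~(\ref{cl}) replaces $1/|q^2|^2$ by
\[
\frac{\pi\delta(q^2)}{q_\perp}\int_0^\infty\frac{L(\varrho\,\vn)}{L}\,d\varrho,
\qquad \vn=\vq_\perp/q_\perp .
\]
This is the result of \cite{MS,MKS}.

To evaluate the general case, put $\alpha_i=\lambda\beta_i$ with
$\sum\beta_i=1$. Then $S=\lambda f$, where $f=\sum\beta_iD_i$. We call a
singular point {\it simple} if three conditions hold.
\begin{itemize}
\item[(A)] Eqs.~(\ref{landau}) have one solution, up to a common factor in the
$\alpha_i$, and no other set of lines is singular at this point.
\item[(B)] No nonzero variation of the loop momenta has $\delta q_i=0$ on all
massive lines and $\delta q_i\parallel q_i$ on all massless lines. This is
automatic if all lines are massive.
\item[(C)] The vector $\vb=\vr(\beta)$ is not zero.
\end{itemize}
We take $w$ to be supported near such a point. A partition of unity then covers
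any compact region which contains only simple and regular points.

Eqs.~(\ref{landau}) say that $f=0$ and that $f$ is stationary in the $I-1+4h$
variables $\zeta=(\beta_1,\dots,\beta_{I-1},l)$. Let us check that its Hessian
$H$ is nondegenerate (cf.\ \cite{Pham}). Let $(\delta\beta,\delta l)$ be a null
vector of $H$.

The $\beta$ components of the null condition say that $q_i\delta q_i$ is the
same for all lines. The loop equations give $\sum\beta_iq_i\delta q_i=0$, so
this common value is zero. The $l$ components, contracted with $\delta l$, then
give $\sum\beta_i(\delta q_i)^2=0$. A vector orthogonal to $q_i$ has a negative
square, unless it vanishes or is parallel to a light--like $q_i$. By (B),
therefore, $\delta l=0$. What remains is the statement that $\delta\beta$ solves
the loop equations. By (A) it is proportional to $\beta$, and
$\sum\delta\beta_i=0$ makes it zero.

The stationary point therefore depends smoothly on the external momenta. We
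denote the value of $f$ at this point by $\phi$, so that the singular surface
is $\phi=0$. Routing a change of the initial momenta along the path, and using
stationarity, we find
\begin{equation}
-\,\frac{\partial\phi}{\partial\mathbf k_{1\perp}}\bigg|_{k_1+k_2}=\vb .
\label{grad}
\end{equation}
A rotation of the initial state is equivalent to the opposite rotation of the
final state. Hence (C) implies that $\phi$ can serve as a coordinate in the
final phase space.

Finally, $\partial f/\partial\beta_i=D_i-D_I$, and the change of variables from
$(D_1,\dots,D_I)$ to $(D_1-D_I,\dots,D_{I-1}-D_I,f)$ has unit Jacobian. Thus
\[
d^I\alpha\;\prod_i\delta(D_i)\;\delta^{4h}(\partial S/\partial l)
=\lambda^{n-1}d\lambda\;d^{I-1}\beta\;\delta(f)\,
\delta(\partial f/\partial\zeta).
\]
The integration over $\zeta$ gives $\delta(\phi)/|\det H|$, and
\begin{equation}
N_{\rm cl}=\int d\sigma_n\int_0^\infty d\lambda\,\lambda^{n-1}L(\lambda\vb),
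\qquad
d\sigma_n=\frac{(2\pi)^n|\cN|^2}{|\det H|}\;\delta(\phi)\,\frac{w\,d\Phi}{4j}.
\label{cl2}
\end{equation}
For $n\le0$ and overlapping beams this integral diverges at small $\lambda$,
where the classical description does not apply.

\section{The number of events from Feynman diagrams}

We start from the formula for colliding wave packets \cite{KPS} which was used
in \cite{MS,MKS}:
\begin{equation}
N=\int\frac{d^2\kappa\,d^2\varrho}{(2\pi)^2}\,e^{i\vk\vr}L(\vr)\,\sigma(\vk),
\qquad
\sigma(\vk)=\int\frac{w\,d\Phi}{4j}\,M(\vk)M^*(-\vk).
\label{wp}
\end{equation}
In $M(\vk)$ the initial particles have the transverse momenta
$\mathbf k_{1\perp}=-\mathbf k_{2\perp}=\vk/2$. Their longitudinal momenta are
adjusted to keep them on the mass shell at fixed energies.

The weight of any fixed range of nonzero $\kappa$ is smaller than every power
of $1/a$, so we restrict $\vk$ smoothly to a small neighbourhood of zero. In
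error estimates we put $m=1$.

We say that a smooth function of $\lambda$ and of the momenta has {\it order}
$\nu$ if each derivative with $p$ differentiations in $\lambda$ is
$O((1+|\lambda|)^{\nu-p})$, and if all derivatives decrease rapidly as
$\lambda\to-\infty$. We use the standard stationary phase expansion with
parameters \cite{Horm}. The calculation has three steps.

\medskip
{\it Step 1: the amplitude.} Loop momenta away from the solution of
(\ref{landau}) give a smooth function of the external momenta
\cite{Landau,ELOP}. Near the solution we insert a smooth cutoff $\chi(l)$ and
use $i/(D_i+i0)=\int_0^\infty d\alpha_i\,e^{i\alpha_iD_i}$. Up to a constant
phase, this part of $M$ is
\[
\int_0^\infty d\lambda\,\lambda^{I-1}\int d^{I-1}\beta\,
\frac{d^{4h}l}{(2\pi)^{4h}}\;\chi\,\cN\,e^{i\lambda f}.
\]

If $\beta$ lies outside a small neighbourhood of the solution, then by (A)
$\partial f/\partial l\ne0$ on the support of $\chi$. Integration by parts
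shows that this region, which includes the boundary $\beta_i=0$, contributes a
rapidly decreasing function of $\lambda$.

Near the solution, stationary phase in $\zeta$ gives the factor
$e^{i\lambda\phi}(2\pi/\lambda)^{(I-1+4h)/2}|\det H|^{-1/2}$, a constant phase,
and a series in $1/\lambda$. Therefore
\begin{equation}
M=\int_{-\infty}^\infty d\lambda\,e^{i\lambda\phi}R(\lambda),\qquad
R=R_0\,\lambda^{(n-1)/2}+R_1\quad(\lambda>1),
\label{amp}
\end{equation}
where $R$ has order $(n-1)/2$, $R_1$ has order $(n-3)/2$, and
\begin{equation}
2\pi|R_0|^2=\frac{(2\pi)^n|\cN|^2}{|\det H|}.
\label{R0}
\end{equation}
All smooth parts of $M$, including the regular diagrams, have been absorbed in
$R$. To do this one multiplies them by a rapidly decreasing function of
$\lambda$ whose Fourier transform equals unity near $\phi=0$. Their
interference with the singular part is thus retained.

\medskip
{\it Step 2: the final states.} Choose $x=\phi(-\vk)$ as one coordinate of the
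final phase space and denote the others by $\Psi$. By Taylor's formula and
eq.~(\ref{grad}),
\[
\phi(\vk)=x-\vk\,\big[\vb(\vk,\Psi)+x\,\vb'(\vk,x,\Psi)\big],\qquad
\vb(0,\Psi)=\vb ,
\]
with smooth vector functions $\vb(\vk,\Psi)$ and $\vb'$.

The product $M(\vk)M^*(-\vk)$ is an integral over $\lambda$ and $\lambda'$ with
the phase $\lambda\phi(\vk)-\lambda'x$. Where $|\lambda-\lambda'|>|\lambda|/2$,
the derivative of this phase in $x$ is comparable to $|\lambda|+|\lambda'|$.
This region gives a rapidly decreasing function of $\lambda$.

In the remaining region we replace $\lambda'$ by
$y=\lambda(1-\vk\vb')-\lambda'$. The phase becomes exactly
\[
-\lambda\,\vk\vb(\vk,\Psi)+xy .
\]
The integral over $x$ and $y$ with the factor $e^{ixy}$ equals $2\pi$ times the
integrand at $x=y=0$, plus terms with powers of $\partial_x\partial_y$. Here
$\lambda'\sim\lambda$, so $\partial_x$ preserves the order and $\partial_y$
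lowers it by one. We arrive at
\begin{equation}
\sigma(\vk)=\int d\Psi\int d\lambda\;e^{-i\lambda\vk\vb(\vk,\Psi)}\,
T(\lambda,\vk,\Psi),
\label{T}
\end{equation}
where $T$ has order $n-1$. By eq.~(\ref{R0}), at large positive $\lambda$
\begin{equation}
T(\lambda,0,\Psi)\,d\Psi=\lambda^{n-1}d\sigma_n+O(\lambda^{n-2})\,d\Psi .
\label{T0}
\end{equation}
The weight $d\sigma_n$ is the one found classically in eq.~(\ref{cl2}).

\medskip
{\it Step 3: the beams.} Substitute (\ref{T}) into (\ref{wp}) and put
$\vk=\vu/a$. The integral over $\vu$ contains the Fourier transform of $F$ and
the phase $(\lambda/a)\,\vu\,\vb(\vu/a,\Psi)$. By (C), the gradient of this
phase is at least a constant times $|\lambda|/a$. Integration by parts thus
supplies a factor $(1+|\lambda|/a)^{-K}$ for any $K$.

Now expand $\vb$ and $T$ in $\vu/a$ at fixed $\lambda/a$. The leading term is
$T(\lambda,0,\Psi)L(\lambda\vb)$. The remainder obeys the same bound with an
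additional factor $1/a$. Hence
\begin{equation}
N=\int d\Psi\,d\lambda\;T(\lambda,0,\Psi)\,L(\lambda\vb)
+O\!\left(\frac{L_0}{a}\int
\frac{(1+|\lambda|)^{n-1}\,d\lambda}{(1+|\lambda|/a)^{K}}\right).
\label{master}
\end{equation}

We insert eq.~(\ref{T0}). In every term that converges at large $\lambda$ we
use $|L(\lambda\vb)-L|\le{\rm const}\cdot L_0\min(1,|\lambda|/a)$. This gives
the main result:
\begin{align}
n>0:\quad & N=N_{\rm cl}+O(L_0\,a^{n-1}\ln a),\label{pos}\\
n=0:\quad & N=\int d\sigma_0\int_1^\infty\frac{d\lambda}{\lambda}\,
L(\lambda\vb)+L\sigma'+O(L_0\,a^{-1}\ln a),\label{zero}\\
n<0:\quad & N=L\sigma+O(L_0\,a^{-1}\ln a).\label{neg}
\end{align}
Here $\sigma=\sigma(\vk=0)$ is the standard cross section, which is finite for
$n<0$. The constant $\sigma'$ does not depend on the beams and is found in
section 5.

For $n<0$ the cascade is hidden under the ordinary collisions. It becomes the
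leading term when the beams do not touch, that is, when $F$ vanishes near the
origin. Indeed, each further term of the expansion in step 3 is a combination
of derivatives of $F$ at the point $\lambda\vb/a$. All these terms vanish
unless $|\lambda|\gtrsim a$, and the remainder can be made smaller than any
power of $1/a$. Thus, for separated beams,
\begin{equation}
N=N_{\rm cl}+O(L_0\,a^{n-1})\qquad\mbox{for every }n .
\label{sep}
\end{equation}

\section{The logarithmic beam--size effect of the box}

Let $n=0$ and $L\ne0$. By eq.~(\ref{amp}), $|M|^2$ equals $\pi|R_0|^2/|\phi|$
plus an integrable function. The standard cross section
$\sigma(|\phi|>\epsilon)$, calculated without the strip $|\phi|<\epsilon$,
therefore diverges as $\epsilon\to0$. We now express $\sigma'$ through it.

Multiply $R$ by a smooth factor which equals $e^{-2\epsilon\lambda}$ for
$\lambda>1$ and unity for $\lambda<0$, and calculate the cross section at
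$\vk=0$ in two ways. Eqs.~(\ref{T}) and (\ref{T0}) give
\[
\sigma'+\sigma_0\int_1^\infty\frac{d\lambda}{\lambda}\,e^{-4\epsilon\lambda}
+o(1)=\sigma'-\sigma_0\ln(4e^C\epsilon)+o(1),
\]
where $\sigma_0=\int d\sigma_0$ and $C=0.577\ldots$ is Euler's constant.

On the other hand, the damping replaces $1/|\phi|$ by
$(\phi^2+4\epsilon^2)^{-1/2}$, and it does not affect the integrable terms in
the limit. The integral of this function over $|\phi|<\phi_0$ is
$2\ln(\phi_0/\epsilon)+o(1)$. So the same cross section equals
$\sigma(|\phi|>\epsilon)+o(1)$. This fixes $\sigma'$, and eq.~(\ref{zero})
becomes
\begin{equation}
\frac NL=\lim_{\epsilon\to0}\left[\sigma(|\phi|>\epsilon)
+\int d\sigma_0\,\ln\frac{4e^C\epsilon\,\bar a(\vn)}{|\vb|}\right]
+O\!\left(\frac{\ln a}{a}\right).
\label{rule}
\end{equation}
Here $\vn=\vb/|\vb|$, and the beams enter only through the length
\begin{equation}
\ln\bar a(\vn)=-\frac1L\int_0^\infty d\varrho\,\ln\varrho\;
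\frac{d}{d\varrho}L(\varrho\,\vn).
\end{equation}
For $L(\vr)=L\exp(-\varrho^2/2a^2)$ one has $\bar a=\sqrt{2e^{-C}}\,a$.

Let us write $d\sigma_0$ through observable quantities. Consider the box of
section 2, with the collisions $A+A'\to X$ and $B+B'\to Y$. Let
$\Delta=\det(q_A,q_B,q_{A'},q_{B'})$. Three components of the loop
$\delta$-function in (\ref{cl}) give the inverse of a $3\times3$ minor of this
determinant. The fourth gives $\delta(\Delta)$ times the same minor, divided by
the remaining $\alpha_i$. Therefore
\[
d^4\alpha\;\delta^4\Big(2\sum\pm\,\alpha_iq_i\Big)\;\to\;
\frac1{16}\,\delta(\Delta)\,\theta_+\,\frac{d\lambda}{\lambda},
\]
where $\theta_+$ requires all $\alpha_i$ to be positive. If each line has a
single spin state, $|\cN|^2$ factorizes, and we get
\begin{equation}
d\sigma_0=m_1m_2\,\frac{j_{AA'}\,j_{BB'}}{j}\;\delta(\Delta)\,\theta_+\;
w\,d\Gamma_1\,d\Gamma_2\,d\sigma_X\,d\sigma_Y .
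\label{boxrate}
\end{equation}

\medskip
We apply this to the process (\ref{box}) with unpolarized muons. Its final
state contains no neutrinos, so both neutrinos from each decaying muon must be
internal lines. Of the four cascades only the box is then possible, with
\[
A=\nu_\mu,\qquad A'=\bar\nu_\mu,\qquad B=\bar\nu_e,\qquad B'=\nu_e,\qquad
X=Y=Z .
\]

Condition (B) holds when $q_A$ and $q_B$ are not parallel. A contracted box
satisfies eqs.~(\ref{landau}) only if some of its light--like momenta are
parallel. Conditions (A) and (C) thus hold at generic points of the singular
surface.

The two flavours can be assigned to the two bosons in two ways. In these
assignments a given $Z$ has opposite spin projections on the axis of its
collision. They do not interfere after summation over polarizations, and their
sum cancels the factor $1/2$ for identical bosons.

At high energies, let $x_i$ be the fraction of the muon energy carried by a
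neutrino, and put
\[
\vu_1=\frac{\vq_{A\perp}}{x_A}-\frac{\vq_{B\perp}}{x_B},\qquad
\vu_2=\frac{\vq_{A'\perp}}{x_{A'}}-\frac{\vq_{B'\perp}}{x_{B'}} .
\]
Then $j=s/2$, $j_{AA'}=x_Ax_{A'}s/2$, $j_{BB'}=x_Bx_{B'}s/2$, and
\[
|\Delta|=\tfrac12\,s\,x_Ax_Bx_{A'}x_{B'}\,|\vu_1\times\vu_2|,\qquad
\theta_+=\theta(\vu_1\vu_2).
\]
The average of $\delta(\vu_1\times\vu_2)\,\theta_+$ over the relative azimuth
is $1/(2\pi u_1u_2)$. Integrating the weight (\ref{boxrate}) over the whole
singular surface, we find
\begin{equation}
\sigma_0=\frac1{2\pi\tau^2}\int g(x_A,x_B)\,g(x_{A'},x_{B'})\,
\sigma_X(x_Ax_{A'}s)\,\sigma_Y(x_Bx_{B'}s)\prod_idx_i ,
\label{dps}
\end{equation}
where $g\,dx_Adx_B=\int(m/u_1)\,d\Gamma/\Gamma$. This has the form familiar
from double parton scattering \cite{DPS}, with real particles in place of
partons.

To find $g$ we neglect the electron mass and introduce
\[
\xi=x_A+x_B,\qquad z=x_A/\xi,\qquad (q_A+q_B)^2=m^2\xi t,\qquad 0<t<1,
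\]
together with $\bar\xi=1-\xi$ and $\bar z=1-z$. Then
$u_1=m\sqrt{t/(\xi z\bar z)}$.

The neutrino pair has a transverse momentum $\mathbf P$ with
$P^2=m^2\xi\bar\xi(1-t)$. The relative transverse momentum $\mathbf Q$ inside
the pair has $Q^2=m^2z\bar z\,\xi t$, and
$\vq_{B\perp}=\bar z\mathbf P-\mathbf Q$. If $\psi$ is the angle between
$\mathbf P$ and $\mathbf Q$, then
\[
\eta\equiv\frac{2p_1q_B}{m^2}=x_B+\frac{\vq_{B\perp}^2}{x_Bm^2}
=\bar z+(z-\bar z\bar\xi)\,t-2\sqrt{z\bar z\,\bar\xi\,t(1-t)}\,\cos\psi .
\]
The squared amplitude of the muon decay is proportional to $\eta(1-\eta)$
\cite{Okun}, and the normalized distribution is
\[
\frac{d\Gamma}{\Gamma}=12\,\eta(1-\eta)\,dx_A\,dx_B\,dt\,\frac{d\psi}{2\pi}.
\]
The average of $\eta(1-\eta)$ over $\psi$ equals
\[
z\bar z(1-t)^2+(z+\bar z^2\bar\xi-3z\bar z\bar\xi)\,t(1-t)
+\bar z\bar\xi(1-\bar z\bar\xi)\,t^2 .
\]
With the weight $t^{-1/2}$, the three functions of $t$ integrate to $16/15$,
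$4/15$ and $6/15$. Hence
\begin{equation}
g(x_A,x_B)=\frac85\sqrt{\xi z\bar z}\;
\Big[2z(5-4z)+\bar z\bar\xi\,(5-8z)-3\bar z^2\bar\xi^2\Big]
\label{g}
\end{equation}
for $\xi<1$, and $g=0$ otherwise.

For a narrow $Z$ boson of mass $M_Z$,
\[
\sigma_X(\hat s)=\sigma_Y(\hat s)=\sigma_ZM_Z^2\,\delta(\hat s-M_Z^2),\qquad
\sigma_Z=\frac{48\pi^2\,\Gamma(Z\to\nu_\mu\bar\nu_\mu)}{M_Z^3}
\approx40\ {\rm nb}.
\]
With $x_0=M_Z^2/s$ the coefficient of $\ln a$ is finally
\begin{equation}
\sigma_0=\frac{\sigma_Z^2\,x_0^2}{2\pi\tau^2}\int\frac{dx\,dx'}{x\,x'}\;
g(x,x')\,g\!\left(\frac{x_0}{x},\frac{x_0}{x'}\right).
\label{final}
\end{equation}
The integral converges, and it is positive everywhere above the threshold
$s=4M_Z^2$.

\section{Remark on cascades which consist of two parts}

The two remaining entries of the table violate condition (A). Their graphs
split at a vertex into two parts, and each part has its own scale $\lambda$.

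Without double lines, no cascade splits into more than two parts. Indeed, if a
part contained neither initial particle, its earliest collision would receive
a double line from the splitting vertex. So this vertex must separate the two
initial particles. The first collision of the cascade joins them directly, and
is thus the only candidate.

Each part contains one decay, and by eq.~(\ref{n}) it is either a pole or has
degree $n'\le-1$. Two simple parts of the latter kind, singular in independent
variables, give a square integrable amplitude. It remains to consider
\[
M=\frac{M'}{D+i0},
\]
where $D$ is the denominator of a line $q$ emitted by particle 1, and $M'$ has
a simple singularity of degree $n'$, described by $\phi$ and $\vb$.

We put $\vb_1=2\vq_\perp$ and consider a generic point, at which $\vb_1$ and
$\vb$ are not collinear and $D$, $\vq_\perp$, $\phi$ are independent
coordinates. The relation $D(\pm\vk)=\bar D\mp\vk\vb_1/2$ is exact, with
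$\bar D$ even in $\vk$. Therefore
\begin{equation}
\frac1{[D(\vk)+i0]\,[D(-\vk)-i0]}
=\int_0^\infty d\alpha\;e^{-i\alpha\vk\vb_1}
\int_{-2\alpha}^{2\alpha}dy\;e^{iy\bar D}.
\end{equation}

We apply step 2 to $M'(\vk)M'^*(-\vk)$ at fixed $\bar D$ and $\vq_\perp$. We
then apply step 3 with the phase $\vk(\alpha\vb_1+\lambda\vb)$. The result is a
smooth function of $\bar D$ with compact support. This function and its
derivatives are bounded by a constant times
\[
L_0\,(1+|\lambda|)^{n'-1}\big[1+(\alpha+|\lambda|)/a\big]^{-K}.
\]
The integral over $y$ may therefore be replaced by $2\pi\delta(\bar D)$. The
error is at most this bound times $(1+\alpha)^{-2}$, which is integrable in
$\alpha$. Including $\vq_\perp$ in $\Psi$, we obtain
\begin{equation}
N=2\pi\int d\Psi\,d\lambda\;T(\lambda,0,\Psi)\,\Lambda(\lambda\vb)+\delta N,
\qquad
\Lambda(\vr)=\int_0^\infty d\alpha\,L(\alpha\vb_1+\vr),
\label{two}
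\end{equation}
where $\delta N=O(L_0a)$ for $n'=1$ and $\delta N=O(L_0)$ for $n'<0$.

For two poles, $n'=1$, this is the classical rate (\ref{cl}) for the collision
of two beams of decay products. It is of order $L_0a^2$, with an error
$O(L_0\,a\ln a)$.

For $n'<0$ we write
$\Lambda(\lambda\vb)=\Lambda(0)+[\Lambda(\lambda\vb)-\Lambda(0)]$. The first
term gives the linear effect $N_{\rm pole}$ of \cite{MKS}, calculated with the
complete $|M'|^2$. The bracket is
$\lambda\,\vb\nabla\Lambda(0)+O(L_0\lambda^2/a)$ for $|\lambda|<a$, and
$O(L_0a)$ for $|\lambda|>a$. For $n'\le-2$ it contributes $O(L_0)$.

For the triangle, however, $T\propto\lambda^{-2}$ and the first moment of $T$
diverges logarithmically. Thus
\begin{equation}
N=N_{\rm pole}+\ln(ma)\int2\pi\delta(D)\,d\sigma_{-1}
\int_0^\infty d\alpha\;\vb\nabla L(\alpha\vb_1)+O(L_0).
\label{tri}
\end{equation}
For $L(\vr)=L\exp(-\varrho_x^2/2a_x^2-\varrho_y^2/2a_y^2)$ the inner integral
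equals
\[
-L\;\frac{b_xb_{1x}/a_x^2+b_yb_{1y}/a_y^2}{b_{1x}^2/a_x^2+b_{1y}^2/a_y^2}\,.
\]
The coefficient of this logarithm is independent of the overall size of the
beams. At a given azimuth of the final state, it does depend on their shape.

\section{Conclusions}

1. Eqs.~(\ref{pos})--(\ref{sep}) show that {\it the beam--size effect of a
simple Landau singularity is the classical cascade of decays and collisions
described by its graph, for any number of loops}. The result of \cite{MKS} is
the case of one line. Together with the counting of section 2 and the
calculation of section 6, this identifies all terms that grow with $a$ at
generic singular points.

2. For one line the classical term is homogeneous in $a$, and it can be
separated from the constant term without any scale. This is why a unique cross
section exists in that case \cite{CLPW}. For the box, no beam--independent
$\sigma$ makes $N/L-\sigma$ homogeneous. One must choose a length $\varrho_0$
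which divides short distances from long ones, and define $\sigma(\varrho_0)$ by
eq.~(\ref{rule}) with $\bar a$ replaced by $\varrho_0$. Then
\begin{equation}
\frac{d\sigma(\varrho_0)}{d\ln\varrho_0}=\sigma_0>0 .
\end{equation}
Eq.~(\ref{tri}) shows that a logarithm also accompanies the pole itself, once
the subprocess has a triangle singularity.

3. This logarithm differs from the known one in bremsstrahlung \cite{KPS}.
There the beams cut off a cloud of virtual photons, and the standard cross
section is finite. Here all four particles are real, and the standard cross
section is infinite. In $ZZ\to ZZ$ the divergence cancels against other
contributions to the inclusive process $ZZ\to4f$ \cite{DDH}. No such
cancellation is available in (\ref{box}) when the bosons are identified, say by
their hadronic decays, because $\sigma_0$ is the squared modulus of the entire
singular part of the amplitude.

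4. For muons the prefactor in eq.~(\ref{final}) is
$\sigma_Z^2/(2\pi\tau^2)\approx6\cdot10^{-74}$~cm$^2$, far too small to be
observed. The result matters for the definition of cross sections in
higher--order calculations, and not for event rates at a muon collider. Our
error estimates hold on compact sets of generic points. We have not treated
double lines or the exceptional points at which the stated conditions fail.

\end{document}
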